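\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DInd}{D-Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\kv}{\mathfrak{v}}
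\newcommand{\kz}{\mathfrak{z}}
\newcommand{\ksl}{\mathfrak{sl}}
\newcommand{\kso}{\mathfrak{so}}
\newcommand{\ksu}{\mathfrak{su}}
\newcommand{\ksp}{\mathfrak{sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The conjugacy classes detected by $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every element $g$ of a connected semisimple Lie group $G$ with finite centre defines a map $\tau_g\colon K_0(C^*_rG)\to\C$, by integration over its conjugacy class. Hochs and Wang computed this map for almost all $g$, and later work covers all semisimple $g$. We determine exactly which elements $g$, semisimple or not, give a nonzero map, and we find all linear relations between these maps. The nilpotent part of such an element is built from orthogonal noncompact simple roots and satisfies a sign condition. The value of $\tau_g$ on a Dirac class is then an alternating sum of products of roots. We deduce a sharp form of Selberg's principle, and list the unipotent classes that occur in each simple group.
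\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite centre, $K<G$ a maximal compact subgroup and $T<K$ a maximal torus. The $K$-theory of the reduced $C^*$-algebra $C^*_rG$ is generated by indices of Dirac operators on $G/K$. Integration over the conjugacy class of an element $g$ turns such indices into numbers, through a map
\[
\tau_g\colon K_0(C^*_rG)\to\C .
\]
Hochs and Wang \cite{HW19} computed this map for almost all $g$, using their fixed point formula \cite{HW18}. They found a dichotomy. If $\rank(G)=\rank(K)$ and $g\in T$, then $\tau_g$ is given by an expression like Weyl's character formula. If the ranks differ, or $g$ is not conjugate into $T$, then $\tau_g$ is zero.

Semisimple elements are now well understood. Song and Tang \cite{ST} recovered the formula by representation theory, and extended it to higher cocycles. For linear groups, Hochs, Song and Tang \cite{HST} proved an index theorem at every semisimple element, and the values at singular elements are written out in \cite{GHW}. See also Bismut's heat kernel formula \cite{Bismut}, and \cite{DC} for a recent application of the regular elliptic traces.

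For other elements, closely related integrals have been studied in connection with the trace formula. Groups of real rank one were treated by Barbasch \cite{Barbasch} and by Barbasch and Moscovici \cite{BaM}. Chenevier and Renard \cite{CR} proved a vanishing theorem that applies to Euler--Poincar\'e functions. For the holomorphic discrete series of symplectic groups, Wakatsuki \cite{Wak} showed that only unipotent classes with Jordan blocks of size at most two contribute. Limit formulas, such as those of Rossmann \cite{Ros90} and Bo\v{z}i\v{c}evi\'c \cite{Boz}, express nilpotent orbital integrals in terms of regular ones. They do not say when the outcome is zero, and this question is delicate. For example, we will see that the minimal unipotent class gives a nonzero map on $K$-theory for the split group of type $F_4$, but the zero map for those of types $G_2$, $E_7$ and $E_8$.

In this paper we establish the dichotomy for all $g\in G$ (Theorem \ref{thm main}). Write $g=s\exp(N)$ for the Jordan decomposition. Then $\tau_g$ is nonzero precisely if the ranks are equal and, up to conjugacy, $s\in T$ and $N=\sum_{\beta\in B}N_\beta$, where $B$ is a set of pairwise orthogonal noncompact simple roots of the centraliser of $s$ that satisfies an explicit sign condition. Here $N_\beta$ is a nilpotent element in the copy of $\ksl(2,\R)$ attached to $\beta$. We also obtain
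\begin{itemize}
\item a closed expression for each of these maps, and all linear relations between them (Theorem \ref{thm main});
\item the exact set of conjugacy classes on which Selberg's vanishing principle holds (Corollary \ref{cor selberg});
\item proportionality of the maps attached to the real forms of one complex unipotent class (Corollary \ref{cor stable});
\item for every simple group, the list of unipotent classes with $\tau_g\neq0$ (Theorem \ref{thm list}).
\end{itemize}

Classical arguments reduce the problem to the Fourier transform of a nilpotent orbit on a compact Cartan subalgebra. Its numerator is a polynomial, and our main idea is to bound the order of vanishing of that polynomial along the centre of a Levi subalgebra in two ways. Skew-symmetry under the compact Weyl group gives a lower bound, and localisation on a Springer fibre gives an upper bound. The bounds are compatible only if the Levi subalgebra is built from copies of $\ksl(2,\R)$. In that case a second localisation computes the polynomial.

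\section{Preliminaries}

We keep $G$, $K$ and $T$ as above, and write $\kg=\kk\oplus\kp$ for the Cartan decomposition. Let $\kappa$ be the Killing form, and put $(X,Y):=-\kappa(X,Y)$. We identify $\kt_\C^*$ with $\kt_\C$ via $\kappa$, so that polynomials on $\kt$ can be evaluated at weights. A superscript on a Lie algebra denotes a centraliser. Each $g\in G$ is uniquely of the form $s\exp(N)$, with $\Ad(s)$ semisimple and $N\in\kg^s$ nilpotent.

\subsection{Dirac induction}

Let $\Delta_\kp$ be the spinor representation of the double cover $\widetilde K$ of $K$ defined by $\kp$. Let $\hat K_{\mathrm{Spin}}$ be the set of irreducible representations $V$ of $\widetilde K$ for which $\Delta_\kp\otimes V$ descends to $K$. If $\dim(G/K)$ is even, then the indices $\DInd_K^G[V]$ of the corresponding Dirac operators on $G/K$ form a basis of $K_0(C^*_rG)$. Otherwise this group is zero. See \cite{CEN}.

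When $\rank(G)=\rank(K)$, let $R$ be the root system of $(\kg_\C,\kt_\C)$. Fix a positive system $R^+$, and grade $\Delta_\kp$ so that its character is the product of $e^{\alpha/2}-e^{-\alpha/2}$ over the noncompact $\alpha\in R^+$. Let $\rho$ and $\rho_c$ be the half sums of the positive roots and of the compact positive roots. Let $W_K$ be the Weyl group of $(K,T)$, let $\eps$ be the sign character, and put $q_G:=\dim(G/K)/2$. If $V\in\hat K_{\mathrm{Spin}}$ has highest weight $\lambda$, we write $\Lambda:=\lambda+\rho_c$. These $\Lambda$ are the elements of $\rho+\hat T$ that are strictly dominant for $K$, where $\hat T$ is the weight lattice of $T$.

\begin{theorem}[Hochs--Wang \cite{HW18,HW19}]\label{thm HW}
The map $\tau_g$ is zero on $K_0(C^*_rG)$ for almost all $g$ that lie in no compact subgroup. If $\rank(G)=\rank(K)$, then for almost all $t\in T$,
\begin{equation}\label{eq HW}
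\tau_t(\DInd_K^G[V])=(-1)^{q_G}\frac{\sum_{w\in W_K}\eps(w)e^{w\Lambda-\rho}(t)}{\prod_{\alpha\in R^+}(1-e^{-\alpha}(t))}.
\end{equation}
\end{theorem}

\subsection{Orbital integrals at arbitrary elements}

For every $g\in G$, the space $G/Z_G(g)$ has an invariant measure, unique up to a positive factor, and
\[
\tau_g(f):=\int_{G/Z_G(g)}f(xgx^{-1})\,dx
\]
converges for $f\in C_c(G)$ \cite{Rao}. Let $\cC(G)$ be Harish-Chandra's Schwartz algebra, which has the same $K$-theory as $C^*_rG$ \cite{HW18}. We call $f\in\cC(G)$ \emph{cuspidal} if its orbital integrals vanish at the regular elements of all noncompact Cartan subgroups. By an \emph{invariant cutoff} we mean a smooth, compactly supported function of the coefficients of the characteristic polynomial of $\Ad(g)$.

\begin{lemma}\label{lem trace}
\begin{itemize}
\item[(a)] For every $g\in G$, the integral $\tau_g$ converges absolutely on $\cC(G)$, and is a continuous trace.
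\item[(b)] If $f\in\cC(G)$ and $\chi$ is an invariant cutoff, then there is an $f'\in C_c^\infty(G)$ with $\tau_g(f')=\chi(g)\tau_g(f)$ for all $g\in G$.
\item[(c)] If $f$ is cuspidal and $\tau_{s\exp(N)}(f)\neq0$, then $\rank(G)=\rank(K)$ and $s$ is conjugate into $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J_f$ be the orbital integral of $f$ on the regular set, normalised by the square root of the absolute value of the Weyl discriminant. Bouaziz \cite[Th\'eor\`eme 3.2]{Bouaziz} proved that $J$ maps $C_c^\infty(G)$ onto a space $\cI(G)$, and that every invariant distribution is of the form $\ell\circ J$ with $\ell\in\cI(G)'$. Here $\cI(G)$ is an inductive limit of Fr\'echet spaces, indexed by invariant supports that meet each Cartan subgroup in a compact set. The seminorms are the suprema of derivatives on the regular parts of Cartan subgroups. Harish-Chandra \cite[Section 17]{HC75} bounded these seminorms of $\chi J_f=J_{\chi f}$ by Schwartz seminorms of $f$. So $f\mapsto\chi J_f$ is a continuous map $\cC(G)\to\cI(G)$.

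Write $\tau_g=\ell_g\circ J$ on $C_c^\infty(G)$. On that space,
\begin{equation}\label{eq ell}
\chi(g)\tau_g(f)=\ell_g(\chi J_f).
\end{equation}
Hence $\tau_g$ is tempered. A positive tempered measure integrates all Schwartz functions, continuously \cite[Part II, Section 9]{Var}. Invariance gives the trace property, and (a) follows. Now \eqref{eq ell} holds on $\cC(G)$ by density, and surjectivity of $J$ gives (b). If the ranks differ, then $J_f=0$ for cuspidal $f$. If $\Ad(s)$ has an eigenvalue off the unit circle, we can choose $\chi$ with $\chi(g)=1$ and $\chi J_f=0$. This proves (c).
\end{proof}

A class $x\in K_0(\cC(G))$ is a difference $[p]-[p_0]$ of idempotent matrices over the unitisation, where $p-p_0$ has entries in $\cC(G)$. Let $f_x\in\cC(G)$ be the matrix trace of $p-p_0$. Then $\tau_g(x)=\tau_g(f_x)$ for all $g$. By Theorem \ref{thm HW} and continuity of $J_{f_x}$, the function $f_x$ is cuspidal. In the equal rank case, its integrals over $G/T$ are given by \eqref{eq HW} at all regular $t\in T$, if $x=\DInd_K^G[V]$.

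\section{A classification theorem}

Suppose that $\rank(G)=\rank(K)$, and let $s\in T$. Let $H$ be the identity component of $Z_G(s)$. It has root system $R_s:=\{\alpha\in R: e^\alpha(s)=1\}$. Put $q_H:=\dim(H/(H\cap K))/2$.

\begin{definition}
A subset $B\subset R_s$ is \emph{standard} if it consists of pairwise orthogonal noncompact roots, all of which are simple for some positive system $R_s^+\subset R_s$. We then call $(s,B)$ a \emph{standard pair}, and say that $R_s^+$ is \emph{adapted} to $B$.
\end{definition}

The empty set is allowed. An adapted positive system exists if and only if the only elements of $R_s$ in the span of $B$ are those of $\pm B$. In particular, one may change the signs of any of the roots in a standard set.

A noncompact root $\beta$ determines a subalgebra $\kg(\beta)\cong\ksl(2,\R)$ of $\kg$. Choose a nilpotent $N_\beta\in\kg(\beta)$ whose component $Y$ in $\kt$ satisfies $-i\beta(Y)>0$. So $N_\beta$ and $N_{-\beta}$ lie in opposite half-cones. For a standard set $B$, put
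\[
N_B:=\sum_{\beta\in B}N_\beta,\qquad h_B:=\sum_{\beta\in B}\beta^\vee,\qquad \kt_B:=\bigcap_{\beta\in B}\ker\beta\subset\kt .
\]
The centraliser of $\kt_B$ in $\kh$ is $\km_B:=\kt_B\oplus\bigoplus_{\beta\in B}\kg(\beta)$. Let $\pr_B\colon\kt\to\kt_B$ be the orthogonal projection. Given an adapted positive system, define the polynomial
\begin{equation}\label{eq Pi}
\Pi_B:=\prod_{\alpha\in R_s^+,\ \alpha(h_B)\in\{0,1\}}\alpha\circ\pr_B .
\end{equation}
Let $\ku$ be the sum of the root spaces for $R_s^+\setminus B$. By the representation theory of $\ksl_2$, the restriction of $\Pi_B$ to $\kt_B$ is the determinant of the action on $\ku^{N_B}$. So it is a Pfaffian of $\kh^{N_B}/\km_B^{N_B}$. All regular nilpotent elements of $(\km_B)_\C$ are conjugate, so up to sign, $\Pi_B$ depends only on $s$ and $\kt_B$.

Let $W_K^s$ be the stabiliser of $s$ in $W_K$. It has the character
\[
\eps_s(w):=\eps(w)e^{w\rho-\rho}(s)\in\{\pm1\}.
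\]
If $w\in W_K^s$ preserves $\kt_B$, then $\Pi_B\circ w=\pm\Pi_B$.

\begin{definition}
A standard pair $(s,B)$ is \emph{orientable} if $\Pi_B\circ w=\eps_s(w)\Pi_B$ for all $w\in W_K^s$ that preserve $\kt_B$.
\end{definition}

Our formula contains the fourth root of unity
\[
\zeta:=(-1)^{q_G-q_H+|B|+l+m}\,i^{-d}.
\]
Here $2d=\dim\Ad(H)N_B$ and $l=|R_s^+\setminus R^+|$. The number $2m$ is the positive index of the quadratic form $Y\mapsto\kappa([N_B,Y],[Z,Y])$ on $\kh$, for any $Z\in\kt_B$ with $-i\alpha(Z)>0$ for all $\alpha\in R_s^+\setminus B$.

\begin{theorem}\label{thm main}
Let $G$ be a connected semisimple Lie group with finite centre, and let $g\in G$ be arbitrary.
\begin{itemize}
\item[(a)] Suppose that $\rank(G)=\rank(K)$, and that $g$ is conjugate to $s\exp(N_B)$ for a standard pair $(s,B)$. Then the measure on $G/Z_G(g)$ can be normalised so that for all $V\in\hat K_{\mathrm{Spin}}$,
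\begin{equation}\label{eq main}
\tau_g(\DInd_K^G[V])=\zeta\,\frac{\sum_{w\in W_K}\eps(w)\,e^{w\Lambda-\rho}(s)\,\Pi_B(w\Lambda)}{\prod_{\alpha\in R^+\setminus R_s}(1-e^{-\alpha}(s))}.
\end{equation}
The map $\tau_g$ is nonzero on $K_0(C^*_rG)$ if and only if $(s,B)$ is orientable.
\item[(b)] In all other cases, $\tau_g$ is zero on $K_0(C^*_rG)$.
\item[(c)] Two orientable pairs $(s,B)$ and $(s',B')$ give proportional maps if $(s,\kt_B)$ and $(s',\kt_{B'})$ are conjugate under $W_K$. Any family of orientable pairs, no two of which are related in this way, gives linearly independent maps.
\end{itemize}
\end{theorem}

For regular $s$ we have $B=\emptyset$ and $\Pi_B=1$, and \eqref{eq main} is \eqref{eq HW}. For $G=\mathrm{SL}(2,\R)$, $s=e$ and $B=\{\pm\alpha\}$, the right hand side is $\pm i$ for every $V$.

In the next three subsections we assume that the ranks are equal, and we fix $s\in T$ and a positive system $R_s^+$. Let $W$ be the Weyl group of $R_s$, and let $W_c=N_H(T)/T$ be the subgroup generated by reflections in compact roots. Put $\varpi:=\prod_{\alpha\in R_s^+}\alpha$ and $\cO_B:=\Ad(H)N_B$.

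\subsection{Localisation on a nilpotent orbit}

We identify $\kh$ with $\kh^*$ via $(\cdot,\cdot)$. An orbit $\cO\subset\kh$ of dimension $2d$ then has a symplectic form $\omega$, an orientation, and a Liouville measure $\mu_\cO=\omega^d/((2\pi)^dd!)$. Suppose that $\cO$ is nilpotent or regular semisimple. By Harish-Chandra's regularity theorem, the Fourier transform
\[
\hat\mu_\cO(X)=\int e^{i(\xi,X)}\,d\mu_\cO(\xi)
\]
is a locally integrable function, analytic on the regular set. It can be integrated against Schwartz functions. See \cite[Part I]{Var}.

From now on, $\cO$ is a nilpotent orbit of dimension $2d$. On the regular part of $\kt$, set
\[
P_\cO:=\varpi\,\hat\mu_\cO|_\kt .
\]
We will express $P_\cO$ as the integral of a Thom form. This follows the idea of describing such polynomials as equivariant multiplicities; see for example \cite{Vergne}. First we need Stokes' theorem on $\cO$, whose closure is singular.

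\begin{lemma}\label{lem stokes}
Let $\eta$ be a smooth, compactly supported form on $\kh$. For all $j$, the top degree part of $\eta\wedge\omega^j$ on $\cO$ equals $a\,\omega^d$, for an $a\in C_c^\infty(\kh)$ supported in the support of $\eta$. Furthermore, $\int_\cO\dd\eta\wedge\omega^j=0$.
\end{lemma}
\begin{proof}
For functions $f_1,\dots,f_{2k}$ on $\kh$, the form $\dd f_1\wedge\dots\wedge\dd f_{2k}\wedge\omega^{d-k}$ is a constant times $\mathrm{Pf}(\{f_a,f_b\})\,\omega^d$. Poisson brackets are smooth on all of $\kh$, so the first claim follows.

Now fix linear functions $f_2,\dots,f_{2k}$. Expanding the Pfaffian, we get
\[
\dd f\wedge\dd f_2\wedge\dots\wedge\dd f_{2k}\wedge\omega^{d-k}=\sum_ap_a\,(v_af)\,\omega^d
\]
for $f\in C_c^\infty(\kh)$. Here the $p_a$ are polynomials and the $v_a$ are vector fields of the adjoint action. Since $\mu_\cO$ is an invariant Radon measure on $\kh$, the integral of this form is $-\int_\cO fu\,\omega^d$, with $u=\sum_av_ap_a$. By the usual Stokes theorem, it vanishes if the support of $f$ is disjoint from $\overline\cO\setminus\cO$. So $u|_\cO=0$, and the integral vanishes for all $f$.
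\end{proof}

For $X\in\kt$, let $v_X$ be the vector field $\xi\mapsto\pm[X,\xi]$, with the sign for which $\dd(\cdot,X)=\iota(v_X)\omega$. Put $\dd_X:=\dd-\iota(v_X)$. If the support of a form $\eta$ on $\kh$ meets $\overline\cO$ in a compact set, put
\[
I_X(\eta):=(2\pi i)^{-d}\int_\cO e^{i((\cdot,X)+\omega)}\wedge\eta .
\]
Lemma \ref{lem stokes} implies that this converges, and that $I_X(\dd_X\eta)=0$.

Write $\kh=\kt\oplus\kq$, where $\kq$ is the sum of the real root planes $\kq_\alpha$, for $\alpha\in R_s^+$. On $\kq_\alpha$, choose polar coordinates $(r,\phi)$ in which $v_X=i\alpha(X)\partial_\phi$. Choose a compactly supported smooth function $\chi_\alpha(r)$ equal to $1$ near $0$. The forms
\[
\theta_\alpha(X):=\alpha(X)\chi_\alpha+i\,\dd\chi_\alpha\wedge\dd\phi,\qquad \Theta(X):=\bigwedge_{\alpha\in R_s^+}\theta_\alpha(X)
\]
are $\dd_X$-closed. We pull them back to $\kh$. The projection $\overline\cO\to\kq$ is proper, because $\overline\cO$ is a closed cone that meets $\kt$ only in $0$.

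\begin{lemma}\label{lem thom}
We have $P_\cO(X)=I_X(\Theta(X))$. The function $P_\cO$ is a $W_c$-skew polynomial, homogeneous of degree $b:=|R_s^+|-d$.
\end{lemma}
\begin{proof}
Let $X\in\kt$ be regular. Let $\nu$ be the one-form on $\kq$ dual to $v_X$, for a $T$-invariant inner product. Outside $0$, the form $\dd_X\nu$ is invertible. The form $\nu':=\nu\wedge(\dd_X\nu)^{-1}$ is invariant under dilations, and $\dd_X\nu'=1$. Since $\varpi(X)-\Theta(X)$ vanishes near $0\in\kq$, it equals $\dd_X\bigl((\varpi(X)-\Theta(X))\wedge\nu'\bigr)$.

Let $\chi\in C_c^\infty(\kh)$ be $1$ near $0$, and put $\chi_t(\xi):=\chi(\xi/t)$. For large $t$, we obtain
\[
\varpi(X)I_X(\chi_t)-I_X(\Theta(X))=-\varpi(X)I_X(\dd\chi_t\wedge\nu').
\]
After the substitution $\xi\mapsto t\xi$, the right hand side is a finite sum of terms $t^j\int e^{it(\xi,X)}a_j(\xi)\,d\mu_\cO(\xi)$, with $a_j\in C_c^\infty(\kh\setminus\kt)$. At each point outside $\kt$, the function $(\cdot,X)$ has nonzero derivative along some vector field of the adjoint action. Repeated integration by parts along these vector fields shows that all terms tend to $0$ as $t\to\infty$. Also, $I_X(\chi_t)\to\hat\mu_\cO(X)$, because $\hat\mu_\cO$ is tempered and smooth near $X$. This proves the equality.

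So $P_\cO$ extends smoothly to $\kt$. It is homogeneous of degree $b$, hence a polynomial. It is skew because $\hat\mu_\cO$ is invariant.
\end{proof}

Let $B$ be standard. The torus with Lie algebra $\kt_B$ acts on the normal space at $N_B$ to $\cO_B\cap\km_B$ in $\cO_B$. In suitable linear Darboux coordinates on this space, the quadratic part of the function $(\cdot,Z)$, for $Z\in\kt_B$, is $\frac12\sum_ja_j(Z)(x_j^2+y_j^2)$. The $a_j$ are nonzero real linear forms. Define
\[
L_B:=\Bigl(\frac{\varpi}{\prod_{\beta\in B}(-\beta)}\Big|_{\kt_B}\ \prod_j\frac{i}{a_j}\Bigr)\circ\pr_B .
\]
Up to signs, the forms $ia_j$ are the weights of $\ku/\ku^{N_B}$. So $L_B=\pm\Pi_B$. The second order term of $(\Ad(\exp Y)N_B,Z)$ is $\frac12\kappa([N_B,Y],[Z,Y])$. Counting the positive numbers $a_j(Z)$, we find that
\begin{equation}\label{eq L Pi}
L_B=(-1)^{|B|+m}\Pi_B\qquad\text{if $R_s^+$ is adapted to $B$.}
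\end{equation}
It is also immediate from the definition that
\begin{equation}\label{eq L sym}
L_{wB}\circ w=\eps(w)L_B\quad(w\in W_c),\qquad L_{-B}=(-1)^{\dim(\cO_B)/2}L_B .
\end{equation}

\begin{lemma}\label{lem restrict}
Let $B$ be standard, and suppose that $\dim\cO=\dim\cO_B$. Then on $\kt_B$ we have $P_\cO=\sum_{B'}L_{B'}$. The sum runs over the sets $B'$ obtained from $B$ by sign changes for which $N_{B'}\in\cO$.
\end{lemma}
\begin{proof}
We may assume that $R_s^+$ is adapted to $B$. Let $Z\in\kt_B$ have centraliser $\km_B$. For $\beta\in B$, the vector field $v_Z$ is zero on $\kq_\beta$, and $\theta_\beta(Z)$ is a two-form. So $I_Z(\Theta(Z))$ does not change if we replace $\theta_\beta(Z)$ by a two-form with the same integral, supported near a point $y_\beta\neq0$. For the other roots, we take $\chi_\alpha$ with small support. The resulting form is supported near $y:=\sum_\beta y_\beta\in\kq$.

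The nilpotent elements of $y+\kt$ are regular in $\km_B$. Their orbits have the same dimension as $\cO$, so they are not in $\overline\cO\setminus\cO$. By properness of $\overline\cO\to\kq$, our form therefore has compact support on the manifold $\cO$. We apply the Berline--Vergne localisation formula \cite[Theorem 7.13]{BGV}.

The components of the zero set of $v_Z$ that meet the support are the products of half-cones through those elements $N_{B'}$ that lie in $\cO$. On such a component, $(\cdot,Z)$ is zero, and the product of our two-forms has top degree. So only the degree zero parts of the remaining factors matter. These give $\prod_{\alpha\in R_s^+\setminus B}\alpha(Z)$ and the Gaussian factor $\prod_ji/a_j(Z)$ for $B'$. Finally, the half-cone through $N_{\pm\beta}$ projects diffeomorphically onto $\kq_\beta\setminus\{0\}$, with orientation $\pm\dd r\wedge\dd\phi$. Its contribution is $(2\pi i)^{-1}\int\theta_\beta(Z)=\mp1$. The product of these factors is $L_{B'}(Z)$.
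\end{proof}

\begin{lemma}\label{lem conj}
For standard sets $B$ and $B'$, we have $\cO_B=\cO_{B'}$ if and only if $B'\in W_cB$.
\end{lemma}
\begin{proof}
The centraliser of $\kt_B$ in $\kh^{N_B}$ is $\kt_B\oplus\bigoplus_\beta\R N_\beta$. So $\exp(\kt_B)$ is a maximal compact torus in $Z_H(N_B)$, and all such tori are conjugate. If $\Ad(h)N_B=N_{B'}$, we may therefore assume that $\Ad(h)\kt_B=\kt_{B'}$. Then $\Ad(h)\km_B=\km_{B'}$. Multiplying $h$ by an element of the connected group with Lie algebra $\km_{B'}$, we can make it normalise $\kt$. That group preserves each half-cone, so the resulting element of $W_c$ maps $B$ to $B'$. The converse is clear.
\end{proof}

\subsection{Localisation on a Springer fibre}

Let $\cP^j$ be the space of homogeneous polynomials of degree $j$ on $\kt_\C$, and $\cF$ the flag variety of $\kh_\C$. Let $E$ lie in the complex orbit containing $\cO$. The Springer fibre $\cF^E$ has complex dimension $b$. We normalise the Springer correspondence so that the zero orbit gives the sign representation of $W$. We use two known results. They are usually stated for semisimple algebras, and the centre of $\kh$ plays no role.

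\begin{itemize}
\item[(S1)] (Springer \cite{Springer}, Borho--MacPherson \cite{BoM}.) A representation of $W$ attached to a local system on the orbit of $E$ does not occur in $\cP^j$ for $j<b$. It occurs in $\cP^b$ only for the trivial local system, and then exactly once, as a subspace $\cH_E$. The composition $\cP^b\to H^{2b}(\cF)\to H^{2b}(\cF^E)$ of Borel's map and restriction is injective on $\cH_E$.
\item[(S2)] (Hotta--Kashiwara \cite{HK}.) Let $\cM$ be the quotient of the Weyl algebra of $\kh_\C$ by the left ideal generated by the adjoint vector fields and the invariant polynomials without constant term. Then $\cM$ is semisimple, with isotypical components $\cM_\sigma$ indexed by $\sigma\in\hat W$. The support of $\cM_\sigma$ is the closure of the orbit attached to $\sigma$. The local solutions $u$ of the Fourier transform of $\cM$ on the regular set correspond to harmonic polynomials, via $u\mapsto\varpi u|_\kt$. Those that factor through the Fourier transform of $\cM_\sigma$ give the $\sigma$-isotypical polynomials.
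\end{itemize}

These imply that
\begin{equation}\label{eq in H}
P_\cO\in\cH_E ;
\end{equation}
compare \cite{Ros90}. Indeed, the module generated by $\mu_\cO$ is a quotient of $\cM$, supported on the closure of the orbit of $E$. By (S2), $P_\cO$ has nonzero components only for representations attached to orbits in that closure. Smaller orbits have Springer fibres of larger dimension. So by (S1), only $\cH_E$ is possible in degree $b$.

The next lemma uses the mechanism behind the Alvis--Lusztig induction theorem \cite{Lusztig}.

\begin{lemma}\label{lem order}
Let $\km_\C\supset\kt_\C$ be a Levi subalgebra of $\kh_\C$ that contains $E$. Let $\kz_\C$ be its centre, with $\kz\subset\kt$, and let $b_\km$ be the dimension of the Springer fibre of $E$ in $\km_\C$. Suppose that $P\in\cH_E$ and its derivatives of order at most $b_\km$ vanish on $w\kz$, for all $w\in W$. Then $P=0$.
\end{lemma}
\begin{proof}
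The torus $S=\exp(\kz)$ acts on $\cF^E$. Evaluating $P$ on the equivariant Chern classes of homogeneous line bundles gives a class $c_S(P)\in H_S^{2b}(\cF^E)$. Each component $F$ of $\cF^S$ is a flag variety of $\km_\C$, and $F\cap\cF^E$ has dimension $b_\km$. The restriction of $c_S(P)$ to it has the form
\[
Z\mapsto P(w(Z+\mathbf c)),\qquad Z\in\kz,
\]
for some $w\in W$ and $\mathbf c\in\kt_\C\otimes H^2(F\cap\cF^E)$. In the Taylor expansion in $\mathbf c$, the terms of order at most $b_\km$ vanish by assumption. The others vanish for reasons of dimension.

By the localisation theorem, $c_S(P)$ is a torsion element over $\C[\kz]$. Integration over an irreducible component of $\cF^E$ is a $\C[\kz]$-linear map to $\C[\kz]$, so it sends $c_S(P)$ to $0$. The components form a basis of $H_{2b}(\cF^E)$. Hence the image of $P$ in $H^{2b}(\cF^E)$ is zero, and $P=0$ by (S1).
\end{proof}

\begin{proposition}\label{prop vanish}
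If $P_\cO\neq0$, then $\cO=\cO_B$ for a standard set $B$.
\end{proposition}
\begin{proof}
Choose $E$ to be distinguished in a Levi subalgebra $\km_\C\supset\kt_\C$; see \cite[Chapter 8]{CM}. By \eqref{eq in H} and Lemma \ref{lem order}, after conjugating $E$ and $\km_\C$ by an element of $W$, the polynomial $P_\cO$ vanishes to order at most $b_\km$ along $\kz$. All roots are imaginary, so $\km_\C$ is the complexification of a subalgebra $\km\subset\kh$ that is stable under the Cartan involution. Let $\kl:=[\km,\km]$, let $r$ be its rank, and let $n_c$ be the number of its positive compact roots.

The skew polynomial $P_\cO$ is divisible by the product of these $n_c$ roots. So $n_c\leq b_\km$, which means that
\[
\dim(\kl\cap\kk)=r+2n_c\leq r+2b_\km=\dim\kl_\C^E .
\]
Consider $\kl_\C$ as a module over an $\ksl_2$-triple through $E$. Since $E$ is distinguished, there are no trivial summands. Distinguished elements are even \cite[Theorem 8.2.3]{CM}, so every summand has dimension at least $3$. Thus $\dim\kl_\C^E\leq\dim(\kl)/3$. On the other hand, the Iwasawa decomposition gives $\dim(\kl\cap\kp)-\dim(\kl\cap\kk)\leq r$. Together,
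\[
\frac{\dim\kl-r}{2}\leq\dim(\kl\cap\kk)\leq\frac{\dim\kl}{3}.
\]
Therefore $\dim\kl\leq3r$. So all positive roots of $\kl_\C$ are simple, and $\kl_\C\cong\ksl(2,\C)^r$.

It follows that $E$ is regular in $\km_\C$, so $b_\km=0$ and $n_c=0$. Hence $\km=\km_B$ for a standard set $B$ with $\dim\cO_B=\dim\cO$, and $P_\cO$ is nonzero on $\kt_B$. By Lemma \ref{lem restrict}, $\cO$ contains one of the elements $N_{B'}$.
\end{proof}

\begin{proposition}\label{prop formula}
Let $B$ be standard. There is a $c>0$, depending only on the complex orbit of $N_B$, such that
\[
P_{\cO_B}=c\sum_{B'\in W_cB}L_{B'}=c\,\frac{|W_cB|}{|W_c|}\sum_{w\in W_c}\eps(w)\,L_B\circ w .
\]
Here $W_cB$ is the orbit of the set $B$.
\end{proposition}
\begin{proof}
For a subspace $\kv\subset\kt$, let $A_\kv$ be the operator on $\cP^b$ given by composition with the orthogonal projection onto $\kv$. It is an orthogonal projection for the usual inner product on a symmetric power. The operator $A:=\sum_{\kv\in W\kt_B}A_\kv$ commutes with $W$. By (S1), it acts on $\cH_{N_B}$ as a scalar. Lemma \ref{lem order}, with $\km=\km_B$ and $b_\km=0$, shows that this scalar is positive. Call it $1/c$. It depends only on the complex orbit, since that orbit determines $W\kt_B$ by Bala--Carter theory.

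We now compute $AP_{\cO_B}$. Let $\kv\in W\kt_B$. If a compact root in $R_s$ vanishes on $\kv$, then so does $P_{\cO_B}$. Otherwise $\kv=\kt_{B'}$ for a standard set $B'$ with $\dim\cO_{B'}=\dim\cO_B$, and Lemma \ref{lem restrict} applies. With Lemma \ref{lem conj}, we get $AP_{\cO_B}=\sum_{B'\in W_cB}L_{B'}$. This and \eqref{eq in H} give the first equality. The second follows from \eqref{eq L sym}.
\end{proof}

\subsection{Cuspidal functions}

The link between $P_\cO$ and $\tau_g$ comes from Harish-Chandra's descent and Rossmann's formula. For a polynomial $P$, let $\partial(P)$ be the constant coefficient operator on $\kt$ with $\partial(P)e^\Lambda=P(\Lambda)e^\Lambda$. For $f\in\cC(G)$ and small regular $X\in\kt$, put
\[
F_f(X):=e^{\rho(X)}\prod_{\alpha\in R^+}\bigl(1-e^{-\alpha}(s\exp X)\bigr)\int_{G/T}f(xs\exp(X)x^{-1})\,dx .
\]
Write $\delta:=(-1)^l\prod_{\alpha\in R^+\setminus R_s}(1-e^{-\alpha}(s))$.

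\begin{proposition}\label{prop cusp}
Let $g=s\exp(N)$, with $N\in\cO$. There is a $c>0$ such that for every cuspidal $f$, the function $F_f$ extends smoothly near $0$, and
\[
\tau_g(f)=c\,(-1)^{q_H}i^{-d}\delta^{-1}\,\bigl(\partial(P_\cO)F_f\bigr)(0).
\]
\end{proposition}
\begin{proof}
We write $\doteq$ for equality up to a positive factor that depends only on the choices of measures. By Lemma \ref{lem trace}(b), we may assume that $f$ has compact support. The function
\[
j(X):=\left|\det\nolimits_\kh\frac{1-e^{-\ad X}}{\ad X}\cdot\frac{\det_{\kg/\kh}(1-\Ad(s\exp X))}{\det_{\kg/\kh}(1-\Ad s)}\right|^{1/2}
\]
is smooth and invariant on an invariant neighbourhood of $0$ in $\kh$. It equals $1$ on nilpotent elements. On $\kt$, the factor in front of the integral defining $F_f$ equals $\delta\varpi j$.

By Harish-Chandra's compactness lemma \cite{Var}, there is an invariant neighbourhood $U$ of $0$ in $\kh$ with the following property. The cosets $xH$ for which $xs\exp(U)x^{-1}$ meets the support of $f$ lie in a compact subset of $G/H$. Take $a\in C_c^\infty(G)$ with $\int_Ha(xh)\,dh=1$ on that subset. Take an invariant smooth function $\chi$, supported in $U$ and equal to $1$ near $0$. Set
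\[
\varphi(X):=\chi(X)j(X)\int_Ga(x)f(xs\exp(X)x^{-1})\,dx .
\]
Then $\varphi\in C_c^\infty(\kh)$. Its orbital integral at $X$ is $\chi(X)j(X)$ times the integral of $f(xs\exp(X)x^{-1})$ over $G/Z_H(X)$. So its regular non-elliptic orbital integrals vanish, and $\mu_\cO(\varphi)\doteq\tau_g(f)$.

Put $n:=|R_s^+|$. For regular $\xi\in\kt$, let $\mu_\xi$ be the Liouville measure on its orbit, and let $\sgn(\xi)$ be the sign of $i^{-n}\varpi(\xi)$. Up to a positive constant, $\mu_\xi$ is $|\varpi(\xi)|$ times the measure on $H/T$. So for small $\xi$,
\begin{equation}\label{eq Phi}
\Phi(\xi):=(-1)^{q_H}\sgn(\xi)\mu_\xi(\varphi)\doteq(-1)^{q_H}i^{-n}\delta^{-1}F_f(\xi).
\end{equation}
Rossmann's formula \cite{Ros78} states that for regular $X\in\kt$,
\[
\varpi(X)\hat\mu_\xi(X)=(-1)^{q_H}\sgn(\xi)\sum_{w\in W_c}\eps(w)e^{i(w\xi,X)} .
\]
The Fourier transform of a regular semisimple orbit that is not elliptic vanishes at such $X$ \cite{Ros78,Var}.

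Write $\varphi(\xi)=\int_\kh\psi(X)e^{i(\xi,X)}\,dX$. The last fact and Weyl's integration formula imply that the regular non-elliptic orbital integrals of $\psi$ vanish too. Using Weyl's formula again, we get
\[
\mu(\varphi)=\int_\kt\varpi(X)\hat\mu(X)\Psi(X)\,dX
\]
for $\mu=\mu_\xi$ and for $\mu=\mu_\cO$. Here $\Psi$ is a constant times $\overline\varpi$ times the orbital integral of $\psi$. It is $W_c$-skew, bounded and rapidly decreasing. Taking $\mu=\mu_\xi$ gives $\Phi(\xi)=|W_c|\int_\kt e^{i(\xi,X)}\Psi(X)\,dX$, which is smooth. Taking $\mu=\mu_\cO$ then gives
\[
\mu_\cO(\varphi)=\int_\kt P_\cO(X)\Psi(X)\,dX=\frac{i^b}{|W_c|}\bigl(\partial(P_\cO)\Phi\bigr)(0).
\]
Since $b-n=-d$, the claim follows from \eqref{eq Phi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

By Lemma \ref{lem trace}(c), we may assume that the ranks are equal and that $g=s\exp(N)$ with $s\in T$. Let $\cO=\Ad(H)N$ and $x=\DInd_K^G[V]$. By \eqref{eq HW},
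\[
F_{f_x}(X)=(-1)^{q_G}\sum_{w\in W_K}\eps(w)e^{w\Lambda-\rho}(s)e^{w\Lambda(X)} .
\]
So Proposition \ref{prop cusp} gives
\begin{equation}\label{eq general}
\tau_g(x)=c\,(-1)^{q_G-q_H}i^{-d}\delta^{-1}\sum_{w\in W_K}\eps(w)e^{w\Lambda-\rho}(s)P_\cO(w\Lambda).
\end{equation}
Part (b) now follows from Proposition \ref{prop vanish}. If $N=N_B$, take $R_s^+$ adapted to $B$, and insert Proposition \ref{prop formula} and \eqref{eq L Pi}. The factor $e^{w\Lambda-\rho}(s)$ depends only on the coset $W_cw$, so we obtain \eqref{eq main}.

Let $S_{s,B}(\Lambda)$ be the numerator in \eqref{eq main}. It is a $W_K$-skew function on $\rho+\hat T$, so it is determined by its values at strictly dominant elements. Up to a nonzero factor, it depends only on the $W_K$-orbit of $(s,\kt_B)$. If $(s,B)$ is not orientable, then $\Pi_B\circ v=-\eps_s(v)\Pi_B$ for some $v\in W_K^s$. Substituting $vw$ for $w$ then shows that $S_{s,B}=0$.

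It remains to prove the linear independence in (c), which includes the nonvanishing in (a). We can write
\[
S_{s,B}(\Lambda)=\sum_{t\in W_Ks}e^{\Lambda-\rho}(t)\,p_{t}(\Lambda),\qquad\text{with}\quad p_s=\sum_{w\in W_K^s}\eps_s(w)\,\Pi_B\circ w .
\]
Distinct characters of a lattice are linearly independent over the polynomials. We may therefore restrict attention to orientable pairs $(s,B_1),\dots,(s,B_k)$ with the same $s$, and with the $\kt_{B_j}$ in distinct $W_K^s$-orbits. We must show that their polynomials $p_s$ are independent. Separating degrees, we may also assume that the orbits $\cO_{B_j}$ have the same dimension.

A coset $vW_c\subset W_K^s$ contributes
\begin{equation}\label{eq coset}
\eps_s(v)\sum_{w\in W_c}\eps(w)\,(\Pi_{B_j}\circ v)\circ w
\end{equation}
to the polynomial for $B_j$. By Proposition \ref{prop formula}, this is a nonzero constant times $P_{\cO'}$, where $\cO'=\cO_{v^{-1}B_j}$. By Lemmas \ref{lem restrict} and \ref{lem conj}, it vanishes on $\kt_{B_1}$ unless $v^{-1}\kt_{B_j}\in W_c\kt_{B_1}$. In that case $j=1$, and we can choose the representative $v$ to preserve $\kt_{B_1}$. By orientability, \eqref{eq coset} is then equal to the contribution of the trivial coset.

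The same two lemmas show that on $\kt_{B_1}$, the polynomial $P_{\cO_{B_1}}$ is a nonempty sum of terms $L_{wB_1}$, where $w\in W_c$ preserves $\kt_{B_1}$. We have $\eps_s=\eps$ on $W_c$. So by \eqref{eq L sym} and orientability, each term equals $L_{B_1}$, which is nonzero. We conclude that the polynomial $p_s$ for $B_j$ has nonzero restriction to $\kt_{B_1}$ exactly when $j=1$. The same holds with any index in place of $1$, and independence follows. \qed

\section{Consequences}

From here on, we assume that $\rank(G)=\rank(K)$.

\subsection{Spherical orbits}

The hypothesis in Theorem \ref{thm main}(a) can be expressed without roots.

\begin{corollary}\label{cor sph}
Let $g=s\exp(N)$, with $s\in T$. Then $N\in\cO_B$ for a standard set $B$ if and only if
\begin{itemize}
\item[(i)] $\ad(N)^4=0$ on $\kh$; and
\item[(ii)] the reductive part of $\kh^N$ has a compact Cartan subalgebra.
\end{itemize}
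So $\tau_g$ is zero on $K_0(C^*_rG)$ if either condition fails.
\end{corollary}
\begin{proof}
Panyushev \cite{Pan} showed that (i) holds if and only if the complex orbit of $N$ is spherical, and if and only if it contains a sum of root vectors for orthogonal simple roots. So $N_B$ satisfies (i). It satisfies (ii), with Cartan subalgebra $\kt_B$. Conversely, conjugate the Cartan subalgebra in (ii) into $\kt$. Its centraliser contains $\kt$, and complexifies to a minimal Levi subalgebra containing $N$. By (i), the simple factors of this centraliser have rank one. They are noncompact, because $N$ has a nonzero component in each of them.
\end{proof}

\subsection{A sharp Selberg principle}

Selberg's principle, proved by Harish-Chandra \cite{HC66}, implies that $K$-finite matrix coefficients of the discrete series are cuspidal. We can now say exactly on which conjugacy classes their integrals vanish.

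\begin{corollary}\label{cor selberg}
For $g\in G$, the following are equivalent.
\begin{itemize}
\item[(i)] $g$ is not conjugate to $s\exp(N_B)$ for any orientable pair $(s,B)$.
\item[(ii)] $\tau_g$ is zero on $K_0(C^*_rG)$.
\item[(iii)] $\tau_g$ is zero on all cuspidal functions.
\item[(iv)] $\tau_g$ is zero on all $K$-finite matrix coefficients of discrete series representations.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{thm main}, (i) and (ii) are equivalent. Selberg's principle shows that (iii) implies (iv). For the other implications we may assume that $g=s\exp(N)$ with $s\in T$, by Lemma \ref{lem trace}(c).

Assume (ii). The coefficient of $e^{\Lambda-\rho}(s)$ in \eqref{eq general} is zero, so $\sum_{w\in W_K^s}\eps_s(w)P_\cO\circ w=0$. We have $F_f\circ w=\eps_s(w)F_f$ for all $w\in W_K^s$. So Proposition \ref{prop cusp} gives (iii).

Assume (iv). If $\Lambda$ is regular for $R$, then up to sign, $\DInd_K^G[V]$ is the class of an idempotent that is a multiple of a $K$-finite discrete series coefficient \cite{Laf,HW18}. So the product of \eqref{eq general} and $\prod_{\alpha\in R^+}\alpha(\Lambda)$ vanishes on $\rho+\hat T$. Independence of characters over the polynomials gives (ii).
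\end{proof}

\subsection{Real forms of a unipotent class}

In the rest of the paper, we take $s=e$. Then $H=G$, $W_c=W_K$ and $\eps_s=\eps$.

\begin{corollary}\label{cor stable}
Let $B$ and $B'$ be standard sets such that $N_B$ and $N_{B'}$ lie in the same complex orbit. Then $\kt_B$ and $\kt_{B'}$ are conjugate under $W_K$. So $B$ is orientable if and only if $B'$ is. If both conjugacy classes carry their Liouville measures, then on $K_0(C^*_rG)$,
\[
\frac{\tau_{\exp(N_B)}}{|W_KB|}=\pm\frac{\tau_{\exp(N_{B'})}}{|W_KB'|}.
\]
\end{corollary}
\begin{proof}
Choose $Y_\beta\in\kq_\beta\subset\kp$ conjugate to $\beta^\vee$ in $\kg(\beta)_\C$, and put $Y_B:=\sum_\beta Y_\beta$. The elements $h_B$ and $h_{B'}$ are neutral elements for the same complex orbit. So $Y_B$ and $Y_{B'}$ are conjugate under the complex adjoint group. Two elements of $\kp$ with this property are conjugate under $K$, as one sees by moving both into a closed positive restricted Weyl chamber.

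The centraliser of $\kt_B$ in $\kk$ is $\kt$, so $\kt_B$ is maximal abelian in $\kk^{Y_B}$. The same holds for $B'$. Hence some $k\in K$ maps $\kt_B$ to $\kt_{B'}$, and this $k$ normalises $\kt$. For Liouville measures, the proof of Proposition \ref{prop cusp} shows that the constant $c$ in \eqref{eq general} does not depend on $\cO$. The last claim now follows from Proposition \ref{prop formula}.
\end{proof}

For example, the real forms in $\ksu(p,q)$ of the orbit of square-zero matrices of rank $k\leq\min(p,q)$ are indexed by signatures $(a,k-a)$. Up to signs, the corresponding maps are $\binom ka$ times one nonzero map. Integers attached to the real forms of a complex orbit also appear in the work of Mehdi, Pand\v{z}i\'c, Vogan and Zierau \cite{MPVZ} on Dirac indices and associated cycles. They concern one orbit of dimension $\dim(G/K)$, and are computed case by case.

\section{Unipotent classes in simple groups}

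By Corollary \ref{cor stable}, orientability of a standard set depends only on $\kg$ and on the complex orbit. We label complex orbits by partitions, omitting the parts equal to $1$, or by Bala--Carter symbols. For these labels and the dimensions of the orbits, see \cite{CM}.

\begin{theorem}\label{thm list}
Let $\kg$ be simple and noncompact, with $\rank(G)=\rank(K)$. Let $N\in\kg$ be nonzero and nilpotent. Then $\tau_{\exp(N)}$ is nonzero on $K_0(C^*_rG)$ if and only if the reductive part of $\kg^N$ has a compact Cartan subalgebra, and the complex orbit of $N$ appears in this table.
\begin{center}
\begin{tabular}{l|l}
$\kg$ & complex orbits\\ \hline
Hermitian & all those with $\ad(N)^4=0$\\
$\kso(2p,2q)$, $2\leq p\leq q$ & $[3,2^{2k-2}]$ for $1\leq k\leq p$; \ $[2^{2p}]$\\
$\kso(2p,2q+1)$, $p\geq2$, $q\geq0$ & $[2^{2k}]$ for $1\leq k\leq\min(p,q)$;\\
 & $[3,2^{2p-2}]$ if $p\leq q+1$\\
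$\ksp(p,q)$, $F_{4(-20)}$ & none\\
$G_{2(2)}$ & $\tilde A_1$\\
$F_{4(4)}$ & $A_1$, \ $A_1+\tilde A_1$\\
$E_{6(2)}$, $E_{8(-24)}$ & $2A_1$, \ $3A_1$\\
$E_{7(-5)}$ & $2A_1$, \ $(3A_1)'$\\
$E_{7(7)}$ & $(3A_1)'$, \ $(3A_1)''$, \ $4A_1$\\
$E_{8(8)}$ & $3A_1$, \ $4A_1$
\end{tabular}
\end{center}
\end{theorem}

By Theorem \ref{thm main} and Corollary \ref{cor sph}, we have to decide which standard sets are orientable.

\subsection{A test for orientability}

Let $\Gamma$ be the stabiliser of $\kt_B$ in $W_K$. Let $Q_B$ be the quotient of $\Pi_B$ by the product of the positive compact roots, as a rational function on $\kt_B$. It has degree $q_G-d$. The set $B$ is orientable if and only if $Q_B$ is $\Gamma$-invariant. We compute $Q_B$ up to constants.

Let $V_n$ be the irreducible $\ksl_2$-module of dimension $n+1$. An irreducible $\km_B$-submodule of $\ku$ has the form $\bigotimes_{\beta\in B}V_{n_\beta}$, with $\kt_B$ acting by a weight $\gamma$. Bessel's inequality, applied to its highest root, gives $\sum_\beta n_\beta\leq3$. This submodule contributes a factor $\gamma^k$ to $Q_B$. Here $k$ is its number of summands under the diagonal $\ksl_2$, minus its number of compact roots. Adding a root in $B$ interchanges compact and noncompact roots. Omitting trivial tensor factors, we find that
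\begin{equation}\label{eq rule}
k=\begin{cases}
1&\text{for $V_0$, if $\gamma$ is a noncompact root;}\\
-1&\text{for $V_2$, if $\gamma$ is a noncompact root;}\\
-1&\text{for $V_3$, $V_1\otimes V_2$ and $V_1\otimes V_1\otimes V_1$;}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm list}}

\emph{Hermitian algebras.} After sign changes, $B$ consists of roots in $\kp^+$. Since $W_K$ preserves the set of roots in $\kp^+$, every $w\in\Gamma$ has $wB=B$. So $B$ is orientable by \eqref{eq L sym}.

\medskip
\emph{Other classical algebras.} We use the usual coordinates $x_1,\dots,x_p$ and $y_1,\dots,y_q$ for the two factors of $\kk$. The noncompact roots are $\pm x_i\pm y_j$, together with $\pm x_i$ for $\kso(2p,2q+1)$. We list the standard sets up to sign changes of their elements and signed permutations of the $x_i$ and of the $y_j$. These operations do not affect orientability. Put
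\[
B_k:=\{x_i-y_i: i\leq k\},\qquad D_{a,k}:=\prod_{i>a,\ j>k}(x_i^2-y_j^2).
\]
Rule \eqref{eq rule} gives the following, for all $k$ for which the roots exist.
\begin{center}
\begin{tabular}{l|l|l|l}
$\kg$ & $B$ & orbit & $Q_B$\\ \hline
$\ksp(p,q)$ & $B_k$ & $[2^{2k}]$ & $D_{k,k}/(x_1\cdots x_k)$\\
$\kso(2p,2q)$ & $B_k$ & $[2^{2k}]$ & $x_1\cdots x_k\,D_{k,k}$\\
$\kso(2p,2q)$ & $B_k\cup\{x_k+y_k\}$ & $[3,2^{2k-2}]$ & $D_{k,k}$\\
$\kso(2p,2q+1)$ & $B_k$ & $[2^{2k}]$ & $x_1\cdots x_p\,D_{k,k}$\\
$\kso(2p,2q+1)$ & $B_k\cup\{x_{k+1}\}$ & $[3,2^{2k}]$ & $D_{k+1,k}/(x_{k+2}\cdots x_p)$
\end{tabular}
\end{center}
The factors $D_{a,k}$ are $\Gamma$-invariant, and so is $x_1\cdots x_p$ in the orthogonal cases. This proves orientability in the third and fourth rows, in the second row if $k=p$, and in the fifth row if $k=p-1$. In the remaining cases, $Q_B$ changes sign under the element of $\Gamma$ that negates $x_1,y_1$ (first row), $x_1,y_1,x_p,y_q$ (second row), or $x_{k+1},x_{k+2}$ (fifth row).

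\medskip
\emph{Non-Hermitian exceptional algebras, with $B=\{\beta\}$.} Some element of $W_K$ negates $\beta$. Indeed, $-1\in W_K$ in types $G_2$ and $F_4$. In type $E$, the module $\kp_\C$ is irreducible with weights of equal length, so $W_K$ is transitive on them. By \eqref{eq L sym}, $B$ is orientable if and only if $d$ is even. For long and short $\beta$ we have $d=3,4$ in $G_2$ and $d=8,11$ in $F_4$. In $E_6$, $E_7$, $E_8$ we have $d=11,17,29$. This settles $G_{2(2)}$. It also settles $F_{4(-20)}$, which has real rank one and only short noncompact roots.

\medskip
\emph{The orbit $A_1+\tilde A_1$ in $F_{4(4)}$.} We may take all simple roots to be noncompact, and $B=\{e_2-e_3,e_4\}$ in Bourbaki's coordinates. The only submodule of type $V_2$ has $\gamma=e_1$. This root has height $8$, so it is compact. The only one of type $V_0$ has $\gamma=e_2+e_3$, of height $5$. Its contribution cancels that of the only submodule of type $V_1\otimes V_2$, which has $\gamma=(e_2+e_3)/2$. The others have type $V_1$ or $V_1\otimes V_1$. So $Q_B$ is constant.

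\medskip
\emph{Type $E$, with $|B|\geq2$.} A submodule $V_1\otimes V_1\otimes V_1$ has highest root $(\beta_0+\beta_1+\beta_2+\beta_3)/2$, where $\beta_1,\beta_2,\beta_3\in B$ and $\beta_0=2\gamma$. By its length, $\beta_0$ is a root orthogonal to $B$, and by parity it is noncompact. Call $\pm\beta_0$ \emph{special}. Since $|B|\leq4$, two triples with the same $\beta_0$ would give a vector $(\beta_3-\beta_3')/2$ in the root lattice, shorter than a root. So $\beta_0$ determines the triple. By \eqref{eq rule}, $Q_B$ is the product of the positive noncompact roots that are orthogonal to $B$ and not special.

The roots orthogonal to $B$ are those of the following real algebras, where $\ksl_2$ means $\ksl(2,\R)$. Each column comes from the previous one, by taking the roots orthogonal to a noncompact root.
\begin{center}
\begin{tabular}{l|l|l|l|l}
$\kg$ & $|B|=1$ & $|B|=2$ & $|B|=3$ & $|B|=4$\\ \hline
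$E_{6(2)}$ & $\ksu(3,3)$ & $\kso(2,4)$ & $\ksl_2$ &\\
$E_{7(-5)}$ & $\kso^*(12)$ & $\kso(2,6)+\ksu(2)$ & $\ksl_2+3\,\ksu(2)$ &\\
$E_{8(-24)}$ & $E_{7(-25)}$ & $\kso(2,10)$ & $\ksl_2+\kso(8)$ &\\
$E_{7(7)}$ & $\kso(6,6)$ & $\ksl_2+\kso(4,4)$ & $4\,\ksl_2$ or $\kso(4,4)$ & $3\,\ksl_2$\\
$E_{8(8)}$ & $E_{7(7)}$ & $\kso(6,6)$ & $\ksl_2+\kso(4,4)$ & $4\,\ksl_2$
\end{tabular}
\end{center}
In $E_7$, the orbit for $|B|=3$ is $(3A_1)''$ if the orthogonal system is $D_4$, and $(3A_1)'$ otherwise.

For the last entries of the five rows, $2d$ equals $40$, $64$, $112$, $70$ and $128$. This is $\dim(G/K)$ in each case, so the polynomial $Q_B$ is constant. In the first three rows it follows that the remaining noncompact root is special, so there are no standard sets with four elements.

For $|B|=2$ in the first three rows, $Q_B$ is the product of the roots in $\kp^+$ for an algebra $\kso(2,2n)$. Their number is even, and each element of $\Gamma$ preserves or negates this set. So $Q_B$ is invariant.

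The algebra $\kso(4,4)$ has compact roots $\pm2a_1,\dots,\pm2a_4$ and noncompact roots $\pm a_1\pm a_2\pm a_3\pm a_4$. The product $U:=\prod(a_1\pm a_2\pm a_3\pm a_4)$ is invariant under all signed permutations of the $a_i$. For $(3A_1)''$ in $E_{7(7)}$ and $3A_1$ in $E_{8(8)}$, the degree of $Q_B$ is $8$. The set of special roots is stable under the Weyl group of the orthogonal system. So $Q_B=U$, which is $\Gamma$-invariant.

For $(3A_1)'$ in $E_{7(7)}$, the degree is $3$, so $Q_B=\gamma_1\gamma_2\gamma_3$ for orthogonal noncompact roots $\gamma_i$. They are orthogonal to the system $D_4$ spanned by $B$ and the special root. So they define the orbit $(3A_1)''$, which is even. Hence $\mu=(\gamma_1+\gamma_2+\gamma_3)/2$ is an integral weight. For $w\in\Gamma$, it follows that $\mu-w\mu$ is an integral combination of compact roots. It is also the sum of those $\gamma_i$ that occur in $w\mu$ with a minus sign. The number of these is therefore even, and $Q_B$ is invariant.

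It remains to exclude $2A_1$ in the two split algebras. For $E_{8(8)}$, the noncompact roots are the vectors in $\{\pm\frac12\}^8$ with an even number of minus signs. For $E_{7(7)}$, they are those with four minus signs. In both cases $W_K$ contains the coordinate permutations.

In $E_{8(8)}$, take
\[
B=\{\tfrac12(1,1,1,1,1,1,1,1),\ \tfrac12(1,1,1,1,-1,-1,-1,-1)\}.
\]
Then $Q_B=\prod_{i,j=1}^3(u_i^2-v_j^2)$. Here the $\pm u_i$ are the vectors with entries $\pm\frac12$ and sum zero in the first four coordinates, and the $\pm v_j$ are those in the last four. Interchanging the two blocks preserves $\kt_B$, and multiplies $Q_B$ by $(-1)^9$.

In $E_{7(7)}$, take
\[
B=\{\tfrac12(1,1,1,1,-1,-1,-1,-1),\ \tfrac12(1,1,-1,-1,1,1,-1,-1)\}.
\]
Then $Q_B=\gamma U$, with $\gamma=\frac12(1,1,-1,-1,-1,-1,1,1)$. The permutation $(13)(24)(57)(68)$ preserves $\kt_B$ and negates $\gamma$. So neither set is orientable. \qed

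\begin{thebibliography}{99}

\bibitem{Barbasch} D.~Barbasch. Fourier inversion for unipotent invariant integrals. \emph{Trans. Amer. Math. Soc.} 249 (1979), 51--83.

\bibitem{BaM} D.~Barbasch and H.~Moscovici. $L^2$-index and the Selberg trace formula. \emph{J. Funct. Anal.} 53 (1983), 151--201.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne. \emph{Heat kernels and Dirac operators}. Springer, 1992.

\bibitem{Bismut} J.-M.~Bismut. \emph{Hypoelliptic Laplacian and orbital integrals}. Princeton University Press, 2011.

\bibitem{BoM} W.~Borho and R.~MacPherson. Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes. \emph{C. R. Acad. Sci. Paris} 292 (1981), 707--710.

\bibitem{Bouaziz} A.~Bouaziz. Int\'egrales orbitales sur les groupes de Lie r\'eductifs. \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 573--609.

\bibitem{Boz} M.~Bo\v{z}i\v{c}evi\'c. Invariant measures on nilpotent orbits associated with holomorphic discrete series. \emph{Represent. Theory} 25 (2021), 732--747.

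\bibitem{CEN} J.~Chabert, S.~Echterhoff and R.~Nest. The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups. \emph{Publ. Math. IH\'ES} 97 (2003), 239--278.

\bibitem{CR} G.~Chenevier and D.~Renard. On the vanishing of some non-semisimple orbital integrals. \emph{Expo. Math.} 28 (2010).

\bibitem{CM} D.~Collingwood and W.~McGovern. \emph{Nilpotent orbits in semisimple Lie algebras}. Van Nostrand Reinhold, 1993.

\bibitem{DC} X.~Dai and K.~F.~Chao. $L$-packet multiplicity and integral structure in the $K$-theory of real inner forms. arXiv:2608.02461.

\bibitem{GHW} H.~Guo, P.~Hochs and H.~Wang. A higher index on finite-volume locally symmetric spaces. arXiv:2407.16275.

\bibitem{HC66} Harish-Chandra. Discrete series for semisimple Lie groups II. \emph{Acta Math.} 116 (1966), 1--111.

\bibitem{HC75} Harish-Chandra. Harmonic analysis on real reductive groups I. \emph{J. Funct. Anal.} 19 (1975), 104--204.

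\bibitem{HST} P.~Hochs, Y.~Song and X.~Tang. An index theorem for higher orbital integrals. \emph{Math. Ann.} 382 (2022); arXiv:2005.06119.

\bibitem{HW18} P.~Hochs and H.~Wang. A fixed point formula and Harish-Chandra's character formula. \emph{Proc. London Math. Soc.} 116 (2018), 1--32.

\bibitem{HW19} P.~Hochs and H.~Wang. Orbital integrals and $K$-theory classes. \emph{Ann. K-Theory} 4 (2019); arXiv:1803.07208.

\bibitem{HK} R.~Hotta and M.~Kashiwara. The invariant holonomic system on a semisimple Lie algebra. \emph{Invent. Math.} 75 (1984), 327--358.

\bibitem{Laf} V.~Lafforgue. Banach $KK$-theory and the Baum--Connes conjecture. In \emph{Proceedings of the ICM (Beijing, 2002)}, vol.~II, 795--812.

\bibitem{Lusztig} G.~Lusztig. An induction theorem for Springer's representations. \emph{Adv. Stud. Pure Math.} 40 (2004), 253--259.

\bibitem{MPVZ} S.~Mehdi, P.~Pand\v{z}i\'c, D.~Vogan and R.~Zierau. Dirac index and associated cycles of Harish-Chandra modules, arXiv:1712.04169; and Computing the associated cycles of certain Harish-Chandra modules, arXiv:1712.04173.

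\bibitem{Pan} D.~Panyushev. On spherical nilpotent orbits and beyond. \emph{Ann. Inst. Fourier} 49 (1999), 1453--1476.

\bibitem{Rao} R.~Ranga Rao. Orbital integrals in reductive groups. \emph{Ann. of Math.} 96 (1972), 505--510.

\bibitem{Ros78} W.~Rossmann. Kirillov's character formula for reductive Lie groups. \emph{Invent. Math.} 48 (1978), 207--220.

\bibitem{Ros90} W.~Rossmann. Nilpotent orbital integrals in a real semisimple Lie algebra and representations of Weyl groups. In \emph{Progr. Math.} 92, Birkh\"auser, 1990, 263--287.

\bibitem{ST} Y.~Song and X.~Tang. Higher orbit integrals, cyclic cocycles, and $K$-theory of reduced group $C^*$-algebra. arXiv:1910.00175.

\bibitem{Springer} T.~A.~Springer. Trigonometric sums, Green functions of finite groups and representations of Weyl groups. \emph{Invent. Math.} 36 (1976), 173--207.

\bibitem{Var} V.~S.~Varadarajan. \emph{Harmonic analysis on real reductive groups}. Lecture Notes in Math. 576, Springer, 1977.

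\bibitem{Vergne} M.~Vergne. Polyn\^omes de Joseph et repr\'esentation de Springer. \emph{Ann. Sci. \'Ecole Norm. Sup.} 23 (1990), 543--562.

\bibitem{Wak} S.~Wakatsuki. The dimensions of spaces of Siegel cusp forms of general degree. \emph{Adv. Math.} 340 (2018); arXiv:1602.05676.

\end{thebibliography}

\end{document}
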